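\documentclass[12pt]{amsart}
\usepackage[all]{xy}
\usepackage{fullpage,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
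\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\spe}{\mathrm{sp}}
\newcommand{\ii}{\mathrm i}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{Real groups, symmetric varieties and Smith theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G_\R$ be a connected real reductive group with complex symmetric variety $X$.
Chen and Nadler proved that the relative Satake category of $X$ is equivalent to the
real Satake category of $G_\R$, compatibly with perverse $t$-structures, fusion
products and Hecke actions. We give a short proof. The two sides are modelled by the
fixed loci of a continuous family of involutions of the affine Grassmannian. By
P.~A.~Smith's theorem the Milnor fibers of this family are acyclic modulo $2$, and
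this forces nearby cycles to be an equivalence over $\C$. The same argument reduces
the affine Matsuki equivalence to the usual Radon transform.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a connected complex reductive group $G$ and a real form $G_\R$. Choose a maximal
compact subgroup $K_c\subset G_\R$, with complexification $K$, and put $X=K\bs G$.
Chen and Nadler \cite{CN} showed that $G_\R$ and $X$ have the same Satake category.
Their equivalence lets one pass between real and relative Langlands duality, as is
done for instance in \cite{CDMN}.

In this paper we prove their theorem from two facts:
(1) transposition of unitary loops degenerates to complex conjugation on the affine
Grassmannian (Section \ref{s:family});
(2) the fixed locus of an involution of a finite-dimensional contractible space is
$\F_2$-acyclic (Section \ref{s:smith}).

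\subsection{Main results}
As in \cite{CN}, we assume throughout that $G_\R$, or equivalently $K$, is connected.
Write $\cO=\C[[t]]\subset\cK=\C((t))$ and $\cO_\R=\R[[t]]\subset\cK_\R=\R((t))$. Put
$\Gr=G(\cK)/G(\cO)$ and $\Gr_\R=G_\R(\cK_\R)/G_\R(\cO_\R)$. The letter $D$ denotes the
cocomplete dg category of constructible complexes with complex coefficients.

\begin{thm}[{\cite[Theorem 1.1]{CN}}]\label{main}
Nearby cycles define an equivalence
\[\Psi:D(X(\cK)/G(\cO))\xrightarrow{\ \sim\ }D(G_\R(\cO_\R)\bs\Gr_\R).\]
It is $t$-exact for the perverse $t$-structures and intertwines the fusion products.
It is a functor of module categories over $D(G(\cO)\bs\Gr)$, and in particular over
$\mathrm{Rep}(G^\vee)$.
\end{thm}

The assertions of Theorem \ref{main} are proved in Theorems \ref{equivalence},
\ref{hecke} and \ref{fusion}, where the structures involved are recalled. In the last
section we deduce the companion result. Let $LG_\R$ be the group of polynomial loops
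in $G_\R$.

\begin{thm}[{\cite[Theorem 1.2]{CN}}]\label{main2}
There is a commutative diagram of equivalences, compatible with the Hecke actions,
\[\xymatrix@C=1em{
D(X(\cK)/G(\cO))\ar[rr]^\Psi\ar[d]_\Upsilon&&
D(G_\R(\cO_\R)\bs\Gr_\R)\ar[d]^{\Upsilon_\R}\\
D(LG_\R\bs\Gr)\ar[rr]^{\Psi_\R}\ar[dr]&&D(G_\R(\R[t^{-1}])\bs\Gr_\R)\ar[dl]\\
&D(\Bun_{G_\R}(\bP^1(\R)))&}\]
Here $\Upsilon$ is the affine Matsuki functor, $\Upsilon_\R$ is the Radon transform,
$\Psi_\R$ is a nearby cycles functor, and the slanted arrows come from isomorphisms of
stacks.
\end{thm}

\subsection{The argument and earlier work}
For each $a>0$, the Gram--Schmidt factorization identifies $\Gr$ with the group of
based rational maps $\bP^1\dashrightarrow G$ that are unitary on the real line and
have poles only at $\pm\ii a$. Transposing these maps gives an involution $\iota_a$ of
$\Gr$. Its fixed locus $Y_a$ is the polynomial loop space of the compact symmetric
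space, which is an atlas for $X(\cK)/G(\cO)$. As $a\to0$ the involution tends to
complex conjugation, with fixed locus $Y_0=\Gr_\R$.

The family $Y$ is due to Chen and Nadler \cite{CN1,CN}, who obtain it from moduli of
real quasi-maps. They prove that it is trivial as a family of stratified spaces,
refining a homotopy equivalence of Quillen \cite{M}. This is the main step in their
proof of Theorem \ref{main}, which is the only earlier proof we know. It depends on
the study of quasi-maps and the stratified trivialization lemma in \cite{CN1}, and on
Morse theory on loop spaces from \cite{N1}. For Theorem \ref{main2} they also
construct a Matsuki flow on $\Gr$.

Our observation is that no trivialization is needed. The involutions act on a
\emph{constant} family, whose Milnor fibers are contractible. So the Milnor fibers of
$Y$ are $\F_2$-acyclic. The irreducible equivariant local systems on orbits have rank
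one and monodromy $\pm1$, so they become constant modulo $2$. Nakayama's lemma then
computes their nearby cycles in characteristic zero, and shows that $\Psi$ preserves
standard and costandard objects. The theorem follows formally.

This step uses only the continuity and semi-algebraicity of the involution. We obtain
these directly from a compactness argument. We use no result of \cite{CN1,CN}, and we
need neither quasi-maps, nor isotopy lemmas, nor Morse theory, nor placid
presentations. The functor $\Psi$ is the same as the one in \cite[\S10]{CN}.

That Smith theory commutes with nearby cycles in characteristic $p$ was shown by
Treumann \cite{T}; Lemma \ref{smith} is an elementary instance. The treatment of Hecke
actions follows \cite{Ga,N2,CN}, and that of the Radon transform follows
\cite{La,MUV,CN}.

\begin{remark}
Smith theory does not recover the homeomorphism $Y_a\simeq Y_0$ of \cite{CN}. That
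statement is not part of Theorems \ref{main} and \ref{main2}, and we do not reprove it.
\end{remark}

\subsection{Organization}
Section \ref{s:orbits} describes sheaves on a single orbit.
Section \ref{s:family} constructs the family of involutions, and
Section \ref{s:smith} computes its nearby cycles.
Sections \ref{s:equiv} and \ref{s:compat} prove Theorem \ref{main}.
Section \ref{s:matsuki} proves Theorem \ref{main2}.
Appendix \ref{s:app} contains our conventions on stacks and sheaves, with two formal
lemmas.

\section{Orbits on $\Gr_\R$ and $X(\cK)$}\label{s:orbits}
In this section we fix notation and compare the two Satake categories one orbit at a
time. Put
\[\cX=X(\cK)/G(\cO),\qquad \cR=G_\R(\cO_\R)\bs\Gr_\R.\]

\subsection{Group data}
Choose an algebraic embedding $G_\R\subset\GL_N(\R)$ whose image is stable under
transposition $g\mapsto g^T$, with $K_c=G_\R\cap\mathrm O(N)$. Then
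$G_c=G\cap\mathrm U(N)$ is a compact form of $G$, and $K=G\cap\mathrm O(N,\C)$. We
regard $G_\R$, $G_c$ and $K_c$ as real algebraic groups. The map $g\mapsto g^Tg$
identifies $X$ with the component of $1$ in the variety of symmetric matrices in $G$.
The group $G$ acts on it by $x\mapsto g^Txg$.

Let $A$ be a maximal split torus of $G_\R$ consisting of symmetric matrices, and let
$\Lambda_A^+$ be its set of dominant coweights. For $\lambda\in\Lambda_A^+$ the matrix
$t^\lambda$ is symmetric. Let $L_\lambda\subset G$ be the centralizer of $\lambda$, put
$K_\lambda=L_\lambda\cap K_c$, and let $\Gr^\lambda$ be the $G(\cO)$-orbit of
$t^\lambda$. We use three classical facts.

\begin{enumerate}
\item[(a)] \emph{Cartan decompositions} (\cite[\S3]{N2}; \cite{LV}, \cite[\S4]{N1}).
The fixed locus of conjugation on $\Gr$ is $\Gr_\R$. The elements $t^\lambda$,
$\lambda\in\Lambda_A^+$, represent both the $G_\R(\cO_\R)$-orbits in $\Gr_\R$ and the
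$G(\cO)$-orbits in $X(\cK)$. So these orbits are $\Gr_\R^\lambda=\Gr_\R\cap\Gr^\lambda$
and $X(\cK)\cap G(\cO)t^\lambda G(\cO)$. The manifold $\Gr^\lambda_\R$ has even
dimension $2\langle\lambda,\rho\rangle$, and dilation of $t$ contracts it onto
$C^\lambda=K_c/K_\lambda$.
\item[(b)] The real points of a connected reductive group have an elementary abelian
$2$-group of components \cite[\S14]{BT}. This applies to
$\pi_0(K_\lambda)=\pi_0(L_\lambda\cap G_\R)$.
\item[(c)] Torsors over $\cK$ for the connected group $K$ are trivial
\cite[III.2]{Se}.
\end{enumerate}

Say that a matrix $g$ over $\cK$ has \emph{height} $\le m$ if $t^mg^{\pm1}$ are
integral. Only finitely many orbits have height $\le m$. So by (c), for every $m$
there is $m'$ such that
\begin{equation}\label{lift}
\text{every $x\in X(\cK)$ of height $\le m$ equals $g^Tg$ for some $g\in G(\cK)$ of
height $\le m'$.}
\end{equation}

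\subsection{Sheaves on orbits}
Let $\cX^\lambda\subset\cX$ and $\cR^\lambda\subset\cR$ be the strata given by (a). We
write $k_\lambda$ for the inclusion of either one, and $e_\lambda$ for the map from
$BK_\lambda$ to either one defined by $t^\lambda$. A character $\chi$ of
$\pi_0(K_\lambda)$ takes values $\pm1$ by (b). Let $\omega_\chi$ denote the dualizing
complex twisted by $\chi$. Part (1) of the next lemma is a topological form of a result
of Drinfeld \cite{D} and Bouthier.

\begin{lemma}\label{orbit}
\begin{enumerate}
\item The map $g\mapsto g^Tg$ induces $K(\cK)\bs\Gr\simeq\cX$.
\item The functors $e_\lambda^!$ give equivalences
$D(\cX^\lambda)\simeq D(BK_\lambda)\simeq D(\cR^\lambda)$. The objects $\omega_\chi$
generate and cogenerate these categories.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We must lift a map $x:S\to X(\cK)$ from a test space to $G(\cK)$, after a cover.
The pairs $(s,gG(\cO))$ with $g$ of height $\le m'$ and $g^Tx(s)g\in X(\cO)$ form a
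space $S'$ that is proper over $S$. For large $m'$ it surjects onto $S$, by
\eqref{lift}. Locally on $S'$ we may choose $g$, and then lift $g^Txg$ to $G(\cO)$
because $G\to X$ is smooth.

(2) Each stratum is the classifying stack of the stabilizer of $t^\lambda$. For
$\cR^\lambda$ this is clear. For $\cX^\lambda$ we need local sections of the orbit
map. Let $G_1=\ker(G(\cO)\to G)$. The orbit of $t^\lambda$ in $G(\cK)/G_1$ is a
homogeneous variety of finite dimension, so it suffices to treat symmetric elements
$x=t^\lambda w$ with $w\in G_1$. Here $w^T=t^\lambda wt^{-\lambda}$. The element
$y=\exp(\frac12\log w)$ satisfies the same relation, so $x=y^Tt^\lambda y$.

The two stabilizers are semidirect products of pro-unipotent groups with
$L_\lambda\cap K$ and $L_\lambda\cap G_\R$. Their quotients by $K_\lambda$ are
contractible, so $e_\lambda^!$ is fully faithful by Lemma \ref{smooth}. The direct
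image of $\C$ under $\mathrm{pt}\to BK_\lambda$ generates and cogenerates
$D(BK_\lambda)$. It is a finite extension of shifts of the $\omega_\chi$, and these lie
in the image of $e_\lambda^!$.
\end{proof}

On both $\cX$ and $\cR$, the perverse $t$-structure of \cite[\S8.4]{CN} is glued from
those on the strata, whose hearts contain the objects
$\omega_\chi[-\langle\lambda,\rho\rangle]$. In other words,
\begin{equation}\label{perv}
\cF\in{}^pD^{\ge0}\iff
\text{the $!$-fiber of $\cF$ at each $t^\lambda$ lies in degrees
$\ge\langle\lambda,\rho\rangle$.}
\end{equation}

\section{A family of involutions}\label{s:family}
In this section we construct the involution $\iota$ and identify its fixed locus.

\subsection{Beilinson--Drinfeld Grassmannians}
We treat two families at once. The second is needed only for fusion.
\begin{align*}
\text{One point:}&\quad B=\{a\ge0\},&q&=z-\ii a.\\
\text{Two points:}&\quad B=\{a\ge0,\ b\ge0\},&q&=(z-\ii a)^2-b^2.
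\end{align*}
For a function $f$ of $z$ write $\bar f(z)=\overline{f(\bar z)}$. Put
\[p=q\bar q\in\R[z],\qquad\cO_p=\varprojlim\R[z]/p^n,\qquad\cK_p=\cO_p[1/p].\]
Let $\Gr_p\to B$ classify $G$-bundles on $\bP^1$ trivialized away from the roots of
$p$. We view its points as lattices in $(\cK_p\otimes\C)^N$, with base point $L_0$.
Define height using $p$ in place of $t$. The part of $\Gr_p$ of height $\le m$ is
semi-algebraic and proper over $B$. Conjugation acts on $\Gr_p$, with fixed locus
$\Gr_{p,\R}=G_\R(\cK_p)/G_\R(\cO_p)$.

Define the closed subfamilies $\Gr_q,\Gr_{\bar q}\subset\Gr_p$ in the same way. Over
$a>0$ we have $\Gr_p=\Gr_q\times_B\Gr_{\bar q}$, and over $a=0$ we have
$\Gr_p=\Gr_q$. Translation by $\ii a$ gives
\begin{equation}\label{const}
\Gr_q=W\times\R_{\ge0},\qquad W=\Gr_q|_{a=0}.
\end{equation}
For one point, $W=\Gr$. For two points, $W$ is the fusion Grassmannian over
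$\{b\ge0\}$.

\subsection{Compact groups}
Let $H$ be $G_c$ or $K_c$. The following lemma is well known.

\begin{lemma}\label{compact}
A real point of the fiber at $\infty$ of an $H$-torsor on $\bP^1_\R$ extends to a
unique global section.
\end{lemma}
\begin{proof}
Embed $H$ in some $\mathrm O(M)$. The associated vector bundle
$V=\bigoplus\cO(d_j)$ has a nondegenerate quadratic form which is definite at
$\infty$. The form restricts on $\cO(d_j)$ to a nonzero section of $\cO(-2d_j)$, so
$d_j\le0$. Since $V$ is self-dual, all $d_j$ vanish. The torsor is therefore given by
a map from $\bP^1$ to the affine variety $\GL_M/H$, and this map is constant. The
section is unique because $H$ is affine.
\end{proof}

Let $\Omega H\to B$ be the group of real algebraic maps
$\gamma:\bP^1\setminus\{p=0\}\to H$ with $\gamma(\infty)=1$. The ind-scheme of such maps
is the open part of the Beilinson--Drinfeld Grassmannian of $H$ on which the torsor is
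trivial. By the lemma, this open part contains every real point. We obtain the
Gram--Schmidt factorization
\begin{equation}\label{GS}
H(\cK_p)=\Omega H\times_BH(\cO_p),
\end{equation}
and we see that the part of $\Omega H$ of height $\le m$ is proper over $B$.

Over $a=0$ the group $\Omega H$ is trivial, since a rational function that is bounded
on $\R$ has no real pole. Over $a>0$, the group $\Omega G_c$ acts simply transitively
on $\Gr_q$ and on $\Gr_{\bar q}$. There the map
\[\gamma\mapsto[\gamma]=(\gamma L_0,L_0)\in\Gr_q\subset\Gr_q\times_B\Gr_{\bar q}\]
is a real algebraic isomorphism $\Omega G_c\simeq\Gr_q$. Unitarity says that
$\gamma^{-1}=\bar\gamma^T$. Conjugation preserves $\Omega G_c$, with fixed subgroup
$\Omega K_c$.

\subsection{The involution}
\begin{prop}\label{slice}
The action map $\Omega G_c\times_B\Gr_q\to\Gr_p$ is an isomorphism of stacks over all
of $B$.
\end{prop}
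\begin{proof}
The map is continuous and semi-algebraic. It is the identity over $a=0$. It is
bijective over $a>0$, since $\Omega G_c$ acts simply transitively on $\Gr_{\bar q}$.

Suppose that $L=\gamma L'$ has height $\le m$, with $L'\in\Gr_q$. Then $\gamma L_0=L$
along $\bar q$, so $p^m\gamma^{\pm1}$ are regular along $\bar q$. By unitarity they are
also regular along $q$. Hence $\gamma$ has height $\le m$ and $L'$ has height
$\le2m$. So over each part of bounded height the map is a proper continuous bijection,
and therefore a homeomorphism.
\end{proof}

Let $r:\Gr_p\to\Gr_q$ be the resulting quotient by $\Omega G_c$. Conjugation descends
to a continuous semi-algebraic involution
\[\iota(L)=r(\bar L)\]
of $\Gr_q=W\times\R_{\ge0}$ over $B$. Over $a=0$ it is conjugation. Over $a>0$ we have
\begin{equation}\label{transpose}
\iota[\gamma]=r(L_0,\bar\gamma L_0)=[\bar\gamma^{-1}]=[\gamma^T].
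\end{equation}
Let $Y\subset W\times\R_{\ge0}$ be the fixed locus of $\iota$.

\begin{prop}\label{fixed}
The map $r$ induces an isomorphism $\Omega K_c\bs\Gr_{p,\R}\simeq Y$.
\end{prop}
\begin{proof}
Proposition \ref{slice} gives $\Gr_p\times_{\Gr_q}\Gr_p=\Omega G_c\times_B\Gr_p$.
Taking fixed points gives $\Gr_{p,\R}\times_Y\Gr_{p,\R}=\Omega K_c\times_B\Gr_{p,\R}$.
It remains to lift points of $Y$ of bounded height to points of $\Gr_{p,\R}$ of
bounded height, for then $r$ is a proper cover on each bounded part. Over $a=0$ there
is nothing to prove.

Let $a>0$ and $\gamma=\gamma^T\in\Omega G_c$. Since $\gamma(\infty)=1$, the map $\gamma$
takes values in $X$. The solutions $g\in G$ of $g^Tg=\gamma$ form a $K$-torsor on
$\bP^1\setminus\{p=0\}$. As $\gamma$ is unitary, $g\mapsto(\bar g^T)^{-1}$ descends it to
a real $K_c$-torsor, which has the real point $g=1$ at $\infty$.

At each root $w$ of $q$, use \eqref{lift} to choose a formal section $g_w$ whose height
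is bounded in terms of that of $\gamma$. These sections and their conjugates extend
the torsor to $\bP^1_\R$. Lemma \ref{compact} now gives $\delta\in\Omega G_c$ with
$\delta^T\delta=\gamma$ and $\delta\in K(\C[[z-w]])g_w$ for all $w$. The point
$\bar\delta[\gamma]=(\delta L_0,\bar\delta L_0)$ is real, has bounded height, and maps to
$[\gamma]$.
\end{proof}

\subsection{The family of stacks}
Define
\[\cY=K_c(\cK_p)\bs\Gr_{p,\R}.\]
Proposition \ref{fixed} gives a surjective map $\pi:Y\to\cY$, which factors through
$K_c\bs Y$. By \eqref{GS}, its fiber is $\Omega K_c\bs K_c(\cK_p)=K_c(\cO_p)$. So $\pi$
is pro-smooth. By Lemma \ref{smooth}, \emph{the functor $\pi^!$ is conservative and
commutes with nearby cycles and with $!$- and $*$-extensions}.

Consider the one-point family. Lemma \ref{orbit}(1) and \eqref{GS} give
\[\cY_{>0}=\cX\times\R_{>0},\qquad\cY_0=K_c(\cO_\R)\bs\Gr_\R,\]
where $t=z-\ii a$. The proof of Proposition \ref{fixed} shows that $\pi[\gamma]$ is the
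class of $\gamma\in X(\cK)$. The map $u:\cY_0\to\cR$ has fiber
$K_c(\cO_\R)\bs G_\R(\cO_\R)$, which contracts onto $K_c\bs G_\R$ and hence to a point.
So $u^!$ identifies $D(\cR)$ with a full subcategory of $D(\cY_0)$.

Call a locally closed semi-algebraic subset $S\subset W$ of bounded height
\emph{stable} if $\iota$ preserves $S\times\R_{\ge0}$. Write $Y^S$ for the fixed locus
in $S\times\R_{\ge0}$. For $\lambda\in\Lambda_A^+$ the orbit $\Gr^\lambda$ is stable, by
\eqref{transpose} and because $t^\lambda$ is real and symmetric. By fact (a), the fixed
loci $Y^\lambda$ of these orbits partition $Y$. Each is the preimage of a locally
closed substack $\cY^\lambda\subset\cY$, with
$\cY^\lambda_{>0}=\cX^\lambda\times\R_{>0}$ and $\cY_0^\lambda=u^{-1}(\cR^\lambda)$.

\section{Smith theory and nearby cycles}\label{s:smith}
In this section $S\subset W$ is a stable subset, in either family. We write $j$ and
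$i$ for the inclusions of $\{a>0\}$ and $\{a=0\}$, and $k$ for the inclusion of $Y^S$
in $Y$.

Recall Smith's theorem \cite[Chapter III]{Br}: if an involution acts on a
finite-dimensional polyhedron with the $\F_2$-cohomology of a point, then its fixed
locus also has the $\F_2$-cohomology of a point. It applies to semi-algebraic
involutions of semi-algebraic sets, which can be triangulated equivariantly.

\begin{lemma}\label{smith}
Each $y\in Y_0^S$ has a basis of neighborhoods $U\subset Y^S$ for which $U_{>0}$ is
$\F_2$-acyclic. In particular $\F_2\simeq j_*\F_2$ on $Y^S$.
\end{lemma}
\begin{proof}
Embed $S\times\R_{\ge0}$ in a Euclidean space. Put $d(w)=|w-y|+|\iota w-y|$, and let
$V_\epsilon\subset S\times\R_{>0}$ be the $\iota$-stable set $\{d<\epsilon\}$. By Hardt's
theorem \cite[9.3.2]{BCR}, the inclusion $V_{\epsilon'}\subset V_\epsilon$ is a homotopy
equivalence for all small $\epsilon'<\epsilon$. For $\epsilon'\ll\epsilon$ it factors
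through a product $V\times(0,\delta)$, where $V$ is a contractible neighborhood of $y$
in $S$. So $V_\epsilon$ is contractible, and its fixed locus is $\F_2$-acyclic.
\end{proof}

A \emph{sign local system} is a local system of rank one with monodromy in $\{\pm1\}$.

\begin{prop}\label{key}
Let $\cL$ be a complex sign local system on $Y^S_{>0}$. Then $\cL_0=i^*j_*\cL$ is a
local system of rank one on $Y_0^S$, and
\[i^*j_*k_!\cL=k_!\cL_0.\]
A nonzero element of the stalk $(\cL_0)_y$ is a nowhere vanishing section of $\cL$ on
some $U_{>0}$.
\end{prop}
\begin{proof}
The closed sets $\bar S$ and $\bar S\setminus S$ are stable. Apply Lemma \ref{smith} to
both and take the cone. This gives $i^*j_*k_!\F_2=k_!\F_2$.

Let $R$ be the localization of $\mathbb Z$ at $(2)$, and let $\cL_R$ be the $R$-form of
$\cL$. Its reduction modulo $2$ is the constant sheaf. Put $\cC=i^*j_*k_!\cL_R$. By
semi-algebraicity, the stalks of $\cC$ are perfect complexes of $R$-modules, and their
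formation commutes with change of coefficients. Hence
$\cC\otimes^L_R\F_2=k_!\F_2$.

By Nakayama's lemma, the stalks of $\cC$ vanish off $Y_0^S$ and are free of rank one in
degree zero on $Y_0^S$. Extend a generator of such a stalk to a local section. Its
reduction is a section of the constant sheaf, so it is nonzero at all nearby points of
$Y^S_0$. The section therefore generates the stalks at those points. Thus $\cC$ is the
extension by zero of a local system of rank one. Now tensor with $\C$. The last
assertion holds because $U_{>0}$ is connected.
\end{proof}

We restate this for the functor $\psi=i^!j_!=i^*j_*[-1]$.

\begin{corollary}\label{clean}
Suppose that $S$ is a smooth subvariety, and let $\cA=\cL\otimes\omega_{Y^S_{>0}}$ with
$\cL$ a sign local system. Then $\psi\cA$ is a twist of $\omega_{Y_0^S}$ by a local
system of rank one, and the natural maps
\[k_!\psi\cA\to\psi k_!\cA,\qquad\psi k_*\cA\to k_*\psi\cA,\qquad
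\psi\sigma^!\cA\to\sigma^!\psi\cA\]
are isomorphisms. Here $\sigma:\R_{\ge0}\to Y^S$ is any continuous semi-algebraic
section of $a$.
\end{corollary}
\begin{proof}
Verdier duality exchanges $\psi$ with $i^*j_*$, and $\cA$ with $\cL$. So the description
of $\psi\cA$ and the last two isomorphisms are dual to Proposition \ref{key}.

By \eqref{transpose}, $\iota$ is smooth on $S\times\R_{>0}$, so $Y^S_{>0}$ is a manifold.
On each of its components, $\cA$ is a shift of a sign local system. Thus $\cA$ is a
finite sum of shifts of direct summands of sign local systems, and the first
isomorphism also follows from Proposition \ref{key}.
\end{proof}

\section{Real-symmetric equivalence}\label{s:equiv}
In this section we use the one-point family. Let $\pr:\cX\times\R_{>0}\to\cX$ be the
projection, and define
\[\Psi=\psi\,\pr^!:D(\cX)\to D(\cY_0),\qquad
\Psi(\cF)=i^*j_*(\cF\boxtimes\C_{\R_{>0}}).\]
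Define $\Psi_\lambda:D(\cX^\lambda)\to D(\cY_0^\lambda)$ in the same way, using
$\cY^\lambda$.

\begin{lemma}\label{stratum}
\begin{enumerate}
\item $\Psi k_{\lambda!}\simeq k_{\lambda!}\Psi_\lambda$ and
$\Psi k_{\lambda*}\simeq k_{\lambda*}\Psi_\lambda$.
\item $\Psi_\lambda$ takes values in $D(\cR^\lambda)$, and
$e_\lambda^!\Psi_\lambda\simeq e_\lambda^!$. Hence it is an equivalence
$D(\cX^\lambda)\simeq D(\cR^\lambda)$.
\end{enumerate}
\end{lemma}
\begin{proof}
All the functors are continuous, so the natural maps between them can be tested on the
generators $\omega_\chi$, and after applying $\pi^!$. The pull-back of $\omega_\chi$ to
$Y^\lambda_{>0}$ is a complex $\cA$ as in Corollary \ref{clean}. This proves (1).

The corollary also shows that $\Psi_\lambda\omega_\chi$ is a shifted $K_c$-equivariant
local system on $\Gr_\R^\lambda$. This manifold contracts onto $K_c/K_\lambda$, so the
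local system is given by a character of $\pi_0(K_\lambda)$. The fiber of
$K_c\bs\Gr^\lambda_\R\to\cY^\lambda_0$ is contractible, so pull-back along this map is
fully faithful. It follows that $\Psi_\lambda\omega_\chi\in D(\cR^\lambda)$.

Let $\sigma_\lambda$ be the constant section $t^\lambda$ of \eqref{const}. For $a>0$ it
equals $[\gamma]$, where
\[\gamma=\Bigl(\frac{z-\ii a}{z+\ii a}\Bigr)^{\lambda}=g^Tt^\lambda g,\qquad
g=\bigl(\sqrt{t+2\ii a}\bigr)^{-\lambda}\in G(\cO).\]
The loop $\gamma$ is symmetric, and both $\gamma$ and $g$ commute with $K_\lambda$. So
$\sigma_\lambda$ defines a map $BK_\lambda\times\R_{\ge0}\to\cY^\lambda$. Its composite
with the projection to $\cX^\lambda$ over $a>0$, or to $\cR^\lambda$ over $a=0$, is
$e_\lambda$. We obtain a natural map
\[e_\lambda^!=\psi\,\sigma_\lambda^!\pr^!\longrightarrow
\sigma_\lambda^!\psi\,\pr^!=e_\lambda^!\Psi_\lambda,\]
which is an isomorphism by Corollary \ref{clean}. Conclude by Lemma \ref{orbit}(2).
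\end{proof}

\begin{thm}\label{equivalence}
The functor $\Psi$ is a $t$-exact equivalence $D(\cX)\simeq D(\cR)$.
\end{thm}
\begin{proof}
Let $I\subset\Lambda_A^+$ be finite and closed downwards in the dominance order. Let
$\cX_I$ and $\cR_I$ be the corresponding closed unions of strata. Every object of
$D(\cX_I)$ or $D(\cR_I)$ is a finite extension of objects $k_{\lambda!}\cA$, and also of
objects $k_{\mu*}\cA'$. So $\Psi$ maps $D(\cX_I)$ to $D(\cR_I)$.

On both sides, $\Hom(k_{\lambda!}\cA,k_{\mu*}\cA')$ vanishes if $\lambda\ne\mu$, and is
identified with $\Hom(\cA,\cA')$ by restriction to the stratum if $\lambda=\mu$. By
Lemma \ref{stratum}, $\Psi$ induces isomorphisms on these complexes. It is therefore
fully faithful on $D(\cX_I)$. Its image contains every $k_{\lambda!}\cA$ with
$\lambda\in I$, so it is all of $D(\cR_I)$. Now pass to the colimit over $I$.

Taking right adjoints in $\Psi k_{\lambda!}\simeq k_{\lambda!}\Psi_\lambda$ gives
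$k_\lambda^!\Psi\simeq\Psi_\lambda k_\lambda^!$. By Lemma \ref{stratum}(2), $\Psi$ then
preserves the $!$-fiber at each $t^\lambda$. So it identifies the subcategories
\eqref{perv}, and is $t$-exact.
\end{proof}

\section{Compatibility with Hecke actions and fusion products}\label{s:compat}
In this section we complete the proof of Theorem \ref{main}. We write $\boxtimes_B$ for
the $!$-restriction of an external product to a fiber product over $B$.

\subsection{Hecke actions}
In the one-point family, put $\cH=G_\R(\cO_p)\bs\Gr_{p,\R}$. Its fibers are
$G(\cO)\bs\Gr$ for $a>0$ and $\cR$ for $a=0$. Nearby cycles give the specialization
functor of \cite{N2},
\[\spe=\psi\,\pr^!:D(G(\cO)\bs\Gr)\to D(\cR).\]
An object $\cS\in D(G(\cO)\bs\Gr)$ acts on $D(\cX)$ by right convolution, and on
$D(\cR)$ by right convolution with $\spe(\cS)$. These are the Hecke actions.

\begin{thm}\label{hecke}
The functor $\spe$ is monoidal, and $\Psi$ is a functor of right module categories. In
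particular $\Psi(\cF\star\cS)\simeq\Psi(\cF)\star\spe(\cS)$.
\end{thm}
\begin{proof}
Convolution over $B$ makes $D(\cH)$ monoidal and $D(\cY)$ a right module over it. It is
given by $\cF\star\cS=h_{2!}h_1^!(\cF\boxtimes_B\cS)$ for the correspondence
\[\cY\times_B\cH\xleftarrow{\ h_1\ }
K_c(\cK_p)\bs G_\R(\cK_p)\times^{G_\R(\cO_p)}\Gr_{p,\R}\xrightarrow{\ h_2\ }\cY.\]
The functors $\pr^!$, $j^!$, $i^!$ and $u^!$ respect these structures. So the left
adjoint $j_!$ respects them in the oplax sense, and hence so do $\spe$ and $\Psi$. This
supplies the structure maps together with all their coherences.

It remains to see that the structure maps are invertible. The functor $\psi$ commutes
with $\boxtimes_B$ by Lemma \ref{kunneth}. It commutes with $h_1^!$ because $h_1$ is a
$G_\R(\cO_p)$-torsor, hence pro-smooth. It commutes with $h_{2!}$ because $h_2$ is
ind-proper. The same applies with $\cH$ in place of $\cY$. Finally, the unit is
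supported on the constant section $L_0$, so $\spe$ preserves it.
\end{proof}

\subsection{Fusion products}
Write $\cY^{(2)}$ for the stack $\cY$ of the two-point family. Write $\psi_a$ and
$\psi_b$ for nearby cycles as $a\to0$ and as $b\to0$. From the definition,
\[\cY^{(2)}|_{b=0}=\cY,\qquad\cY^{(2)}|_{b>0}=(\cY\times_{\R_{\ge0}}\cY)\times\R_{>0},
\qquad\cY^{(2)}|_{a>0}=\cX^{(2)}\times\R_{>0}.\]
Here $\cX^{(2)}$ is the quotient of $W$ by the loop group of $K$ at the points $\pm b$.
Let $\cR^{(2)}=G_\R(\cO_p)\bs\Gr_{p,\R}|_{a=0}$. As in \cite[\S12]{CN}, the fusion
products are
\[\cF\star_f\cF'=\psi_b(\cF\boxtimes\cF'\boxtimes\omega_{\R_{>0}}),\]
computed on $\cX^{(2)}$ and $\cR^{(2)}$ respectively. Pull-back along
$\cY^{(2)}|_{a=0}\to\cR^{(2)}$ commutes with $\psi_b$, since $\Gr_{p,\R}|_{a=0}$ maps
pro-smoothly onto both stacks.

\begin{thm}\label{fusion}
There is a natural isomorphism
$\Psi(\cF\star_f\cF')\simeq\Psi(\cF)\star_f\Psi(\cF')$.
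\end{thm}
\begin{proof}
Let $\cM$ be the pull-back of $\cF\boxtimes\cF'$ to
$\cY^{(2)}|_{a,b>0}=\cX^2\times\R_{>0}^2$. The left side is $\psi_a\psi_b\cM$. By Lemma
\ref{kunneth}, the right side is $\psi_b\psi_a\cM$. Let $j'$ and $i'$ be the inclusions
of $\{b>0\}$ and $\{b=0\}$, so that $\psi_b=i'^!j'_!$. We claim that the natural maps
\[i'^!j'_!\,\psi_a\cM\longrightarrow i'^!\psi_a\,j'_!\cM\longleftarrow
\psi_a\,i'^!j'_!\cM\]
are isomorphisms. We apply Corollary \ref{clean} to the smooth subsets
$S=\Gr^\lambda\times\Gr^\mu\times\{b>0\}$ of $W$, which are stable by \eqref{transpose}.

For the first map, we may take $\cF=k_{\lambda!}\omega_\chi$ and
$\cF'=k_{\mu!}\omega_{\chi'}$. Then $\pi^!j'_!\cM$ is a $!$-extension from $Y^S_{>0}$. By
the corollary, $\psi_aj'_!\cM$ is a $!$-extension from $\{b>0\}$, as required.

For the second map, we may take $\cF=k_{\lambda*}\omega_\chi$ and
$\cF'=k_{\mu*}\omega_{\chi'}$. Since $\psi_a$ commutes with $i'_!$, the triangle
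$i'_!i'^!j'_!\cM\to j'_!\cM\to j'_*\cM$ shows that the cone of the map is
$i'^!\psi_aj'_*\cM$. By the corollary, $\psi_aj'_*\cM$ is a $*$-extension from
$\{b>0\}$, so the cone vanishes.
\end{proof}

\section{Affine Matsuki correspondence for sheaves}\label{s:matsuki}
In this section we deduce Theorem \ref{main2}, using the one-point family.

\subsection{Uniformization}
Let $\cB=\Bun_{G_\R}(\bP^1(\R))$ be the stack of $G_\R$-bundles on $\bP^1_\R$ with
trivial fiber at $\infty$. Every such bundle reduces to $\mathbb G_m$ \cite{MS,BN}. So
it is the bundle $\cE_\mu$ defined by $t^\mu$, for a unique $\mu\in\Lambda_A^+$. Its
automorphism group is an extension of $L_\mu\cap G_\R$ by a unipotent group. Hence
Lemma \ref{orbit}(2) also holds for the corresponding stratum $k_\mu:\cB^\mu\to\cB$.

Let $T^\mu\subset\Gr$ be the locus where the bundle is the complexification of
$\cE_\mu$. The action of $\Omega G_c$ does not change the bundle, so $\iota$ preserves
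$T^\mu\times\R_{\ge0}$.

Let $\Gamma\to B$ be the group of real algebraic maps $\bP^1\setminus\{p=0\}\to G_\R$.
Its fiber at $a=1$ is $LG_\R$, via the Cayley transform. Its fiber at $a=0$ is
$G_\R(\R[t^{-1}])$.

\begin{lemma}\label{unif}
The map $\Gr_{p,\R}\to\cH\times\cB$ is pro-smooth, and
$\Gamma\bs\Gr_{p,\R}\simeq\cB\times\R_{\ge0}$.
\end{lemma}
\begin{proof}
Pull the first map back to $\Gr_{p,\R}\times\cB$. It becomes the map sending
$(g,L)\in G_\R(\cO_p)\times_B\Gr_{p,\R}$ to $L$ and the bundle of $gL$. In bounded
height this factors through a jet group. The factored map is smooth, because partial
fractions give $\mathfrak g_\R(\cK_p)=\mathfrak g_\R(\cO_p)+\operatorname{Lie}\Gamma$.

For the second assertion we must show that $\Gr_{p,\R}\to\cB\times\R_{\ge0}$ is a cover.
By Proposition \ref{fixed}, the section $\sigma_\mu$ lifts to $\Gr_{p,\R}$ after a cover
of $\R_{\ge0}$, and the bundle of the lift is $\cE_\mu$. Acting on the lift by
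$G_\R(\cO_p)$ gives local sections over a neighborhood of $\cB^\mu\times\R_{\ge0}$, by
the smoothness just proved.
\end{proof}

We now have a correspondence
\[\cY\xleftarrow{\ \pi\ }K_c\bs Y\xrightarrow{\ v\ }\cB\times\R_{\ge0}.\]
The functor $v_!\pi^!$ on the fiber $a=1$ is the affine Matsuki functor $\Upsilon$ of
\cite[\S9]{CN}. On the fiber $a=0$, restricted to $D(\cR)$, it is the Radon transform
$\Upsilon_\R$. (In \cite[\S10]{CN} the latter is written with $G_\R$ in place of $K_c$.
This makes no difference, as $G_\R/K_c$ is contractible.)

Over $a>0$ all our families are also trivialized by dilating $z$. For $\cY$, $\cH$ and
$\cB\times\R_{\ge0}$, the two trivializations differ by an action of the contractible
group $\R_{>0}$ that preserves every stratum. All complexes on the fibers are
canonically equivariant for this action, so both trivializations give the same functor
$\pr^!$. In particular $v_!\pi^!\pr^!\simeq\pr^!\Upsilon$ over $a>0$.

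The functor $\Psi_\R$ is $\psi\,\pr^!$ for the family $\Gamma\bs\Gr_{p,\R}$. By Lemma
\ref{unif} it is the identity of $D(\cB)$. This gives the lower triangle of Theorem
\ref{main2}.

\subsection{The square}
\begin{prop}\label{square}
The base change map $\Upsilon_\R\Psi\to\Psi_\R\Upsilon$ is an isomorphism.
\end{prop}
\begin{proof}
It suffices to evaluate on $\cF=k_{\lambda!}\omega_\chi$. Put $\cN=\pi^!\pr^!\cF$, and let
$\bar v:K_c\bs Y\to\cB$ be the first component of $v$. Since
$v_!j_!\cN=\Upsilon\cF\boxtimes\omega_{\R_{\ge0}}$, our map is obtained by applying
$\bar v_!$ to $i_!i^!j_!\cN\to j_!\cN$. So its cone is $\bar v_!j_*\cN$.

The objects $k_{\mu*}\omega_{\chi'}$ cogenerate $D(\cB)$. Let $\cC$ be the extension by
zero of the sign local system defined by $\chi'$ on $Y\cap(T^\mu\times\R_{\ge0})$. Then
$\Hom(\bar v_!j_*\cN,k_{\mu*}\omega_{\chi'})$ is dual to
$\Gamma_c(K_c\bs Y,j_*\cN\otimes\cC)$. It is therefore enough to prove that
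$\Gamma_c(Y,j_*\cN\otimes\cC)=0$.

Apply Proposition \ref{key} to $\Gr^\lambda$ and to $S=\Gr^\lambda\cap T^\mu$. It shows
that
\[j_*\cN\otimes\cC\to j_*(\cN\otimes\cC)\]
is an isomorphism. Indeed, on $Y_0\setminus Y_0^S$ both sides vanish, and on $Y_0^S$
both have rank one and the map restricts a nowhere vanishing section. The support of
the right side is proper over $\R_{\ge0}$. By dilation, its direct image is the
$*$-extension of a constant complex on $\R_{>0}$, so it is constant on $\R_{\ge0}$.
Finally, $\Gamma_c(\R_{\ge0},\C)=0$.
\end{proof}

\subsection{The Radon transform}
Recall the contraction principle (see \cite[Proposition 3.7.5]{KS},
\cite[Lemma 5.4]{MUV}). Suppose that a linear action of $\R_{>0}$ gives a contraction
$c$ onto its fixed locus, and let $\kappa$ be the inclusion of that locus. Then
$c_!\simeq\kappa^!$ and $c_*\simeq\kappa^*$ on complexes that are locally constant along
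the orbits. Dilation of $t$ contracts both $\Gr_\R^\mu$ and $T^\mu_\R=T^\mu\cap\Gr_\R$, in
opposite directions, onto their intersection $C^\mu$.

\begin{prop}\label{radon}
The functor $\Upsilon_\R:D(\cR)\to D(\cB)$ is an equivalence.
\end{prop}
\begin{proof}
Let $\cF\in D(\cR_I)$, with $I$ as in the proof of Theorem \ref{equivalence}. Its
pull-back to $\Gr_\R$ is that of $\cF\boxtimes\omega_\cB$ along the pro-smooth map
$\Gr_\R\to\cR\times\cB$. Both $\cB$ and $\cB^\mu$ are smooth, so
$k_\mu^*\omega_\cB=\omega_{\cB^\mu}\otimes\epsilon_\mu$ for a shifted character
$\epsilon_\mu$. Hence the $*$-restriction of $\cF$ to $T_\R^\mu$ is its $!$-restriction
twisted by $\epsilon_\mu$.

Complexes pulled back from $\cB^\mu$ to $K_c\bs T^\mu_\R$ are locally constant. So the
equivalence $D(\cB^\mu)\simeq D(BK_\mu)$ identifies $v^!$ with $c^!$, and hence $v_!$
with $c_!$, for the contraction $c:K_c\bs T_\R^\mu\to K_c\bs C^\mu=BK_\mu$. The
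contraction principle now gives
$k_\mu^*\Upsilon_\R\cF\simeq k_\mu^!\cF\otimes\epsilon_\mu$ in $D(BK_\mu)$. In particular,
\begin{equation}\label{r1}
\Upsilon_\R k_{\mu*}\cA\simeq k_{\mu!}(\cA\otimes\epsilon_\mu)
\quad\text{functorially in }\cA.
\end{equation}

Next, $f:K_c\bs\Gr_\R^\lambda\to\cB$ is smooth by Lemma \ref{unif}, and
$\Hom(\Upsilon_\R k_{\lambda!}\omega_\chi,\cG)=\Hom(\omega_\chi,f^!\cG)$. By the
contraction principle, this is computed from the $*$-restriction of $f^!\cG$ to
$C^\lambda=f^{-1}(\cB^\lambda)$. Therefore
\begin{equation}\label{r2}
\Hom(\Upsilon_\R k_{\lambda!}\omega_\chi,\cG)=0\quad\text{if }k_\lambda^*\cG=0.
\end{equation}

Consider the map $\Hom(\cF,k_{\mu*}\cA)\to\Hom(\Upsilon_\R\cF,\Upsilon_\R k_{\mu*}\cA)$.
For $\cF=k_{\mu*}\omega_\chi$ it is an isomorphism by \eqref{r1}. For
$\cF=k_{\lambda!}\omega_\chi$ with $\lambda\ne\mu$, both sides vanish by \eqref{r1} and
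\eqref{r2}. These objects generate, so $\Upsilon_\R$ is fully faithful on $D(\cR_I)$.
By \eqref{r1}, its image consists of the $!$-extensions from the open substack
$\bigcup_{\mu\in I}\cB^\mu$. Now pass to the colimit over $I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The square commutes by Proposition \ref{square}. Three of its sides are equivalences,
hence so is $\Upsilon$. The functors $\pi^!$ and $v^!$ commute with right convolution.
So, as in Theorem \ref{hecke}, the map of Proposition \ref{square} is a map of oplax
module functors. The structure maps of $\Upsilon$ and $\Upsilon_\R$ are invertible,
since $v_!$ commutes with external products, with $h_1^!$ and with $h_{2!}$. Those of
$\Psi$ are invertible by Theorem \ref{hecke}, and hence so are those of $\Psi_\R$.
\end{proof}

\appendix
\section{Sheaves on semi-algebraic stacks}\label{s:app}

\subsection{Definitions}
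A \emph{test space} is a locally compact semi-algebraic set. Maps of test spaces are
continuous and semi-algebraic. Covers are generated by finite open covers and proper
surjections, and a \emph{stack} is a sheaf of groupoids for this topology. Ind-schemes
define stacks in the evident way. For example, a map $S\to G(\cK)$ is a Laurent series
of bounded height whose coefficients are continuous semi-algebraic functions on $S$.

For a test space $S$, let $D(S)$ be the ind-completion of the bounded derived category
of semi-algebraically constructible sheaves of complex vector spaces. For a stack
$\cZ$, put
\[D(\cZ)=\lim_{S\to\cZ}D(S)=\colim_{S\to\cZ}D(S).\]
The limit is taken along $!$-pull-backs and the colimit along $!$-push-forwards. This
follows \cite[Appendix A]{CN}, with semi-algebraic sets in place of semi-analytic ones.
Our arguments are unchanged if one uses globally subanalytic sets. Since $D$ satisfies
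descent for covers, it is unaffected by sheafification.

Every $f^!$ has a left adjoint $f_!$, which commutes with $!$-pull-backs if $f$ is
ind-proper. For a locally closed embedding $k$, the functor $k_*$ commutes with all
$!$-pull-backs. If $j$ is open with closed complement $i$, there is a triangle
$i_!i^!\to1\to j_*j^!$. As $j_*$ is fully faithful, so is $j_!$, and the triangle
$j_!j^!\to1\to i_!i^*$ defines $i^*$. External products commute with all these
functors, by the K\"unneth formula on test spaces.

For a stack over $\R_{\ge0}$, with $j$ and $i$ the inclusions of the parts over
$\R_{>0}$ and $0$, put
\[\psi=i^!j_!=i^*j_*[-1].\]
This functor commutes with ind-proper push-forward. For any map $f$ over $\R_{\ge0}$
there is a natural transformation $\psi f^!\to f^!\psi$.

\subsection{Base change}
Call a map of stacks \emph{pro-smooth} if, over a cover of any test space, it takes the
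form $T\times\R^J\to S$. Here $J$ is countable, and $T\to S$ is a base change of the
real points of a smooth morphism of real varieties.

For example, $H(\cO_p)\to B$ is pro-smooth for any real linear algebraic group $H$.
Indeed, $H(\R[z]/p)$ is smooth and affine over $B$. Above it, $H(\cO_p)$ is a tower of
torsors under vector groups, and these torsors are trivial.

\begin{lemma}\label{smooth}
Let $f:\cZ'\to\cZ$ be pro-smooth, or locally of the form $F\times S\to S$ for a stack
$F$. Then $f^!$ commutes with all $!$-push-forwards, and hence with $\psi$ and with
$*$-restrictions. If $f$ is pro-smooth and surjective, then $f^!$ is conservative. If
$F$ is semi-algebraically contractible, then $f^!$ is fully faithful.
\end{lemma}
\begin{proof}
By descent, $D(\cZ)$ and $D(\cZ')$ are the colimits of $D(S)$ and $D(S\times_\cZ\cZ')$
over those $S\to\cZ$ for which $f$ has the stated form. If $f^!$ commutes with the
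transition functors, then it is the colimit of its restrictions
\cite[Chapter 1, \S\S2.5--2.6]{GR}. So it suffices to treat $\cZ=S$ and push-forward
along a map of test spaces.

For $T\to S$ this is smooth base change. For $F\times S\to S$, write $F$ as a colimit of
test spaces $s:V\to F$. Then
\[f^!\cA=\colim_V\,(s\times1)_!(\omega_V\boxtimes\cA).\]
This commutes with push-forward in $S$ by the K\"unneth formula. It also gives
$f_!f^!\cA=C_*(F)\otimes\cA$, which proves the last assertion. Finally, a
semi-algebraic surjection has sections over the strata of a finite stratification, so
$!$-pull-back along it is conservative.
\end{proof}

\begin{lemma}\label{kunneth}
Let $\cZ$ and $\cZ'$ be stacks over $B=\R_{\ge0}$, each the target of a pro-smooth
surjection from an increasing union of closed test spaces. Then the natural map
$\psi(\cA\boxtimes_B\cA')\to\psi\cA\boxtimes\psi\cA'$ is an isomorphism.
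\end{lemma}
\begin{proof}
By Lemma \ref{smooth} and continuity, we may assume that $\cZ$ and $\cZ'$ are test
spaces and that the complexes are constructible. By duality we may replace $\psi$ with
$i^*j_*$ and the $!$-product with the $*$-product. The stalk of $i^*j_*\cA$ at $y$ is the
colimit of $R\Gamma(V\cap\{a=\epsilon\},\cA)$ over compact semi-algebraic neighborhoods
$V$ of $y$, where $\epsilon>0$ is sufficiently small for each $V$. Use product
neighborhoods and the K\"unneth formula.
\end{proof}

This applies to $\cY$ and $\cH$, with atlases $Y$ and $\Gr_{p,\R}$.

\end{document}
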